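\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{A short proof of the Bogdan--Hansen criterion\\ for semi-linear equations%
\footnotetext{MSC2020: Primary 31C05, 35J61; Secondary 35K58, 60J45.\\
Keywords: semi-linear equation, balayage space, domination principle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a potential kernel on an open set $U$ of a balayage space, let $h\ge0$ be harmonic on $U$, and let $\vp(x,t)$ be continuous and increasing in $t$ with $\vp(\cdot,0)=0$. Bogdan and Hansen characterized the existence of a positive solution to $u+K\vp(\cdot,u)=h$ by an integrability condition outside thin sets.

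We give a short proof of their theorem in its full generality. It needs neither Schauder's theorem, nor compactness of potential kernels, nor the calculus of nonlinear operators used in the original proof. One comparison lemma yields approximate solutions, by the contraction principle, and also an estimate which shows directly that their limit has the right boundary behavior.
\end{abstract}

\section{Introduction}

This note concerns positive solutions of
\begin{equation}\label{pde}
Lu=\vp(\cdot,u)\mu\quad\mbox{ on }U,
\end{equation}
where $U$ is open in a space $X$, $\mu$ is a positive measure on $U$, and $\vp$ increases in its second variable. The \emph{standard examples} for $L$ are the Laplacian, the fractional Laplacian and the heat operator. For a function $h\ge0$ on $X$ which is harmonic on $U$, Bogdan and Hansen \cite{BoH} consider solutions $0\le u\le h$ that agree with $h$ outside $U$, and they ask two questions.
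\begin{itemize}
\item Problem 1: Can $h-u$ be a potential on $U$?
\item Problem 2: Can $u$ be non-trivial on $U$?
\end{itemize}

Their main theorem settles Problem 1 in the following setting (the terminology is recalled in Section~\ref{sec-bal}). Let $(X,\W)$ be a balayage space, $U\ne\emptyset$ an open subset, and $K$ the potential kernel of a continuous real potential $p$ on $U$. Let $\Phi$ be the set of Borel functions $\vp\colon U\times\real\to[0,\infty)$ such that every $\vp(x,\cdot)$ is continuous, increasing, and zero on $(-\infty,0]$. With $K^\vp u:=K\vp(\cdot,u)$, Problem~1 takes the form
\begin{equation}\label{equ}
u+K^\vp u=h.
\end{equation}
One calls $\vp\in\Phi$ \emph{$h$-proper} if $K(1_C\vp(\cdot,h))$ is finite for all compact $C\subset U$, and \emph{locally $h$-Kato} if these functions are also continuous.

Fix relatively compact open sets $V_n\uparrow U$ with $\overline V_n\subset V_{n+1}$, and let $H_{V_n}$ be their harmonic kernels. As in \cite{BoH}, let $T^\vp h$ be the decreasing limit of the solutions of (\ref{equ}) for the truncations $(1_{V_n}\vp)\wedge n$, and put $P^\vp h:=\lim_n H_{V_n}T^\vp h$. The existence of these objects will be part of our proof. Finally, $R_h^A$ denotes the reduced function of $h$ on $A$ relative to $U$, and $\hat R_h^A$ its regularization.

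\begin{theorem}[{\cite[Theorem 6.14]{BoH}}]\label{main}
For every $h$-proper $\vp\in\Phi$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] Equation {\rm(\ref{equ})} has a Borel solution $u\ge0$.
\item[\rm(2)] $P^\vp h=h$.
\item[\rm(3)] For each $\eta\in(0,1)$, there is an open set $A\subset U$ such that $R_h^A$ is a potential on $U$ and $K(1_{U\setminus A}\vp(\cdot,\eta h))\le h$.
\item[\rm(4)] For each $\eta\in(0,1)$, there is a Borel set $A\subset U$ such that $\hat R_h^A$ is a potential on $U$ and $K(1_{U\setminus A}\vp(\cdot,\eta h))<\infty$.
\end{itemize}
The solution is unique. It is continuous on $U$ if $\vp$ is locally $h$-Kato.
\end{theorem}

In \cite{BoH} the set in (3) is only asserted to be finely open and Borel. Criteria of this kind go back to Grigor'yan and Hansen \cite{GH} in the linear case. Semi-linear versions under additional assumptions are due to El Mabrouk \cite{EM} and, for the fractional Laplacian, to Ben Chrouda and Ben Fredj \cite{BB}.

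The only proof of Theorem \ref{main} known to us is the original one. There the truncated equations are solved by Schauder's theorem, using the compactness of potential kernels, which in turn rests on the equicontinuity of harmonic functions \cite{H}. Then a calculus for $T^\vp$ and $P^\vp$ is developed. It includes a maximality property of $T^\vp h$, the harmonicity of $T^\vp h+K^\vp T^\vp h$, and the inequality $P^\vp+P^\psi\le I+P^{\vp+\psi}$. This leads to solutions for the data $\eta h$, and a second limit $\eta\uparrow1$ gives the solution for $h$.

We need none of these steps. We approximate $\vp$ from below by Lipschitz functions, for which the contraction principle solves (\ref{equ}). If $u$ is the limit of these solutions, then $v:=h-u$ satisfies
\begin{gather*}
K(1_{V_n}\vp(\cdot,u))\le v\le K(1_{V_n}\vp(\cdot,u))+H_{V_n}v,\\
v\le K(1_{U\setminus A}\vp(\cdot,\eta h))+(1-\eta)h+\eta\hat R_h^A .
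\end{gather*}
Each line comes from one use of the domination principle. Under (4), the second line gives $H_{V_n}v\to0$, and then the first line gives (\ref{equ}).

Several ingredients are not new, although we include their proofs. The idea of approximating $\vp$ from below and the argument for (1)\,$\Rightarrow$\,(3) are taken from \cite{BoH}, and the second estimate above extends \cite[Lemma 6.9]{BoH}. Our comparison lemma is a variant of \cite[Lemma 3.3]{BaH} and \cite[Proposition 4.3]{BoH}. Continuation in a parameter is the classical way to construct a resolvent from a kernel satisfying a maximum principle \cite{Hunt}, and it is standard for accretive operators; see \cite{K,D} for related nonlinear work. The Lipschitz approximation is the usual Pasch--Hausdorff envelope.

Section \ref{sec-ex} translates Theorem \ref{main} to the standard examples. Section \ref{sec-bal} lists the facts from linear potential theory that we use. The proof occupies Sections \ref{sec-dom}--\ref{sec-proof} and relies on no result of \cite{BoH}. In Section \ref{sec-two} the same two estimates answer Problem~2.

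We write $\B_r(U)$ for the real Borel functions and $\C(U)$ for the continuous real functions on $U$, and $\V(U)$ for the open sets with compact closure in $U$. Positive and increasing are meant in the weak sense. Potentials and other functions given only on $U$ are extended by $0$ to $X$.

\section{The standard examples}\label{sec-ex}

Nothing in this section is used later. Let $L$ be one of the standard examples, on a space $X$ where it is transient, and let $G_U$ be the Green function of $U$. Let $\mu$ be a Radon measure on $U$ with $G_U(1_C\mu)\in\C(U)$ for all compact $C\subset U$.

If $\rho:=\sum_n a_n1_{\overline V_n}$ with sufficiently small $a_n>0$, then $p:=G_U(\rho\mu)$ is a continuous real potential, and $Kf=G_U(f\rho\mu)$. So Theorem \ref{main}, applied to $\vp/\rho$, characterizes the solvability of
\begin{equation}\label{green}
u+G_U(\vp(\cdot,u)\mu)=h.
\end{equation}
By the Riesz representation theorem (see \cite{HN}), the real potentials on $U$ are exactly the finite functions $G_U\nu$ with $\nu\ge0$, and $LG_U\nu=-\nu$. Hence (\ref{green}) says that $u$ solves (\ref{pde}) and $h-u$ is a potential. This gives \cite[Theorem 2.3]{BoH}.

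Now let $h$ be a constant $c>0$. If $0\le u\le c$ satisfies (\ref{pde}) in the sense of distributions, then $c-u$ equals a superharmonic function almost everywhere on $U$. Since $Lu$ ignores null sets, a statement about uniqueness has to fix a version. As in Problem~1, we understand that $c-u$ itself is superharmonic. Let $(X_t)$ be the process generated by $L$, and let $\tau_V$ be its exit time from $V$.

\begin{corollary}[{\cite[Theorem 1.1]{BoH}}]
Suppose that $G_U(1_C\vp(\cdot,c)\mu)$ is finite for all compact $C\subset U$. Then the following are equivalent.
\begin{itemize}
\item[\rm(1)] Equation {\rm(\ref{pde})} has a solution $0\le u\le c$ with $u=c$ outside $U$ and $\mathbb E^xu(X_{\tau_V})\to c$ for all $x\in U$, as $V\uparrow U$ in $\V(U)$.
\item[\rm(2)] For each $\eta\in(0,1)$, there is a Borel set $A\subset U$ with $G_U(1_{U\setminus A}\vp(\cdot,\eta c)\mu)<\infty$ such that, for all $x\in U$,
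\begin{equation}\label{hit}
\mathbb P^x(X_t\in A\mbox{ for some }t\in(\tau_V,\tau_U))\to0\quad\mbox{ as }V\uparrow U.
\end{equation}
\end{itemize}
The solution is unique, and it is continuous on $U$ if all $G_U(1_C\vp(\cdot,c)\mu)$ are. Every compact $A\subset U$ satisfies {\rm(\ref{hit})}.
\end{corollary}

\begin{proof}
Since $c-\mathbb E^xu(X_{\tau_V})=H_V(c-u)(x)$, the limit condition in (1) means that $c-u$ is a potential. By Hunt's theorem on balayage \cite[Section VI.3]{BH}, $\hat R_1^A(x)$ is the $\mathbb P^x$-probability of visiting $A$ during $(0,\tau_U)$. By the strong Markov property, the probability in (\ref{hit}) is $H_V\hat R_1^A(x)$. So (\ref{hit}) means that $\hat R_1^A$ is a potential. This holds for compact $A$, since some potential is at least $1$ on $A$. Now apply Theorem \ref{main}.
\end{proof}

\section{Balayage spaces}\label{sec-bal}

Let $\W_U$ be the cone of positive functions that are hyperharmonic on $U$ and vanish outside $U$. Then $(U,\W_U)$ is a balayage space whose harmonic kernels are the restrictions of the kernels $H_V$, $V\in\V(U)$; see \cite[V.1.1]{BH}. For $w\in\W_U$ and $A\subset U$, put
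\[
R_w^A:=\inf\{w'\in\W_U\colon w'\ge w\mbox{ on }A\},
\]
and let $\hat R_w^A$ be its largest lower semicontinuous minorant on $U$. A function $w\in\W_U$ is \emph{superharmonic} if $H_Vw$ is continuous and real on $V$ for each $V\in\V(U)$. It is a \emph{potential} if, moreover, $H_{V_n}w\to0$.

We use the following basic facts. The first is immediate from the axioms of a balayage space, and the third is the defining property of $K$.
\begin{itemize}
\item[(F1)] $\W_U$ is a convex cone of lower semicontinuous, finely continuous functions. It is stable under increasing limits and contains a strictly positive function in $\C(U)$. The function $\hat R_w^A$ belongs to $\W_U$ and is also the largest finely lower semicontinuous minorant of $R_w^A$.
\item[(F2)] $H_Vw=R_w^{U\setminus V}$ for $w\in\W_U$ and $V\in\V(U)$. If $w$ has a majorant in $\W_U\cap\C(U)$, then $w$ is superharmonic \cite[II.5.4, VI.2.6]{BH}.
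\item[(F3)] $K1=p$. For bounded Borel $f\ge0$, the function $Kf$ is a continuous real potential, and any $w\in\W_U$ which majorizes $Kf$ on the support of $f$ majorizes it on $U$ \cite[II.6.3, II.6.17]{BH}.
\end{itemize}
By (F2), the sequence $(H_{V_n}w)$ decreases for every $w\in\W_U$. We put
\[
\Pi w:=\lim\nolimits_{n\to\infty}H_{V_n}w .
\]
The map $\Pi$ is additive, positively homogeneous and increasing, and $\Pi w\le w$.

Outside $U$, equation (\ref{equ}) only says that $u=h$. So, unless $X$ is mentioned, we work on $U$ and write $h$ for $h|_U$. Then $h\in\W_U\cap\C(U)$.

\section{Comparison by the domination principle}\label{sec-dom}

The first lemma collects well-known properties of potential kernels.

\begin{lemma}\label{kernel}
Let $f,g\in\B_r(U)$ be positive with $Kf,Kg<\infty$, and let $w\in\W_U$.
\begin{itemize}
\item[\rm(i)] $Kf\in\W_U$ and $\Pi Kf=0$.
\item[\rm(ii)] If $f\le g$ and $Kg$ is continuous, then so is $Kf$.
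\item[\rm(iii)] {\rm(Domination principle.)} If $Kf\le Kg+w$ on $\{f>g\}$, then this holds on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $k\to\infty$, we have $K(f\wedge k)\uparrow Kf$ and $\Pi Kf\le k\,\Pi p+K(f-k)^+=K(f-k)^+\to0$.

(ii) Both $Kf$ and $Kg-Kf=K(g-f)$ are lower semicontinuous.

(iii) Let $w':=K(g-f)^++w\in\W_U$. Subtracting $K(f\wedge g)$, we get $K(f-g)^+\le w'$ on $\{f>g\}$. By (F3), $K(1_C(f-g)^+\wedge k)\le w'$ on $U$ for all $k\in\nat$ and all compact $C\subset\{f>g\}$. The finite measures $K(x,\cdot)$ are inner regular, so $K(f-g)^+\le w'$ on $U$. Now add $K(f\wedge g)$.
\end{proof}

\begin{lemma}\label{compare}
Let $\psi,\vp\in\Phi$ with $\psi\le\vp$, let $w\in\W_U$, and let $u,z\in\B_r(U)$ with $K^\psi u,K^\vp z<\infty$. Then
\[
u+K^\psi u\le z+K^\vp z+w\quad\mbox{ implies }\quad K^\psi u\le K^\vp z+w .
\]
\end{lemma}

\begin{proof}
On the set $\{\psi(\cdot,u)>\vp(\cdot,z)\}$ we have $u>z$, so the conclusion holds there. Apply Lemma \ref{kernel}(iii).
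\end{proof}

Taking $z=0$ and $w=h$, we see that every real Borel solution of $u+K^\psi u=h$ satisfies $0\le u\le h$. Taking $w=0$, we see that
\begin{equation}\label{mono}
\psi\le\vp\und u+K^\psi u=h=z+K^\vp z\quad\mbox{ imply }\quad z\le u .
\end{equation}
In particular, (\ref{equ}) has at most one solution.

\section{Application of the contraction principle}\label{sec-banach}

By (F1), we may fix a strictly positive $s\in\W_U\cap\C(U)$ with $s\ge h+p$.

\begin{proposition}\label{lip}
Let $\psi\in\Phi$ and $n\in\nat$ satisfy $|\psi(\cdot,t)-\psi(\cdot,t')|\le n|t-t'|/s$ for all $t,t'\in\real$. Then $u+K^\psi u=h$ has a solution $u\in\B_r(U)$.
\end{proposition}

\begin{proof}
Let $E$ be the Banach space of all $u\in\B_r(U)$ with $\|u\|:=\sup|u|/s<\infty$. It contains $h$. Since $K1\le s$, the operator $K^\psi$ maps $E$ into $E$ and is $n$-Lipschitz.

For $\lambda\ge0$, let $F_\lambda:=I+\lambda K^\psi$. Given $u,z\in E$, put $\delta:=\|F_\lambda u-F_\lambda z\|$. We apply Lemma~\ref{compare} with both nonlinearities equal to $\lambda\psi$ and with $w=\delta s$. By symmetry in $u$ and $z$, it gives $\|\lambda K^\psi u-\lambda K^\psi z\|\le\delta$, and hence $\|u-z\|\le2\delta$.

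So if $F_\lambda$ is onto, it has a $2$-Lipschitz inverse. Then, for each $g\in E$, the map
\[
u\mapsto F_\lambda^{-1}\bigl(g-\tfrac1{3n}K^\psi u\bigr)
\]
is a contraction of $E$, and its fixed point solves $F_{\lambda+1/(3n)}u=g$. Starting from $F_0=I$, we find after $3n$ steps that $F_1$ is onto.
\end{proof}

We call a sequence $(\vp_n)$ in $\Phi$ an \emph{approximation} of $\vp$ if $\vp_n\uparrow\vp$ pointwise and each equation $u_n+K^{\vp_n}u_n=h$ has a solution $u_n\in\B_r(U)$.

\begin{corollary}\label{approx}
Every $\vp\in\Phi$ has an approximation.
\end{corollary}

\begin{proof}
Let
\[
\vp_n(x,t):=\inf\nolimits_{r\ge0}\,\bigl(\vp(x,t-r)+nr/s(x)\bigr).
\]
Rational $r$ suffice, so $\vp_n$ is Borel. It increases in $t$ and in $n$, and $0\le\vp_n\le\vp$. Replacing $r$ by $r+a$ shows that $\vp_n(\cdot,t+a)\le\vp_n(\cdot,t)+na/s$ for $a\ge0$. Thus $\vp_n\in\Phi$, and Proposition \ref{lip} applies to it. Finally, $\vp_n(\cdot,t)\ge\vp(\cdot,t-a)\wedge(na/s)$ for every $a>0$, so $\vp_n\uparrow\vp$.
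\end{proof}

\section{The criterion for general balayage spaces}\label{sec-proof}

Let $\vp$ be $h$-proper, and let $(\vp_n)$ be \emph{any} approximation of $\vp$. By (\ref{mono}), the solutions $u_n$ decrease to a function $u$ with $0\le u\le h$. Put
\[
v:=h-u,\qquad f_n:=\vp_n(\cdot,u_n),\qquad f:=\vp(\cdot,u).
\]
Then $Kf_n=h-u_n\uparrow v$, so $v\in\W_U$. Moreover, $f_n\to f$ pointwise, because
\begin{equation}\label{squeeze}
\vp_n(\cdot,u)\le f_n\le\vp(\cdot,u_n)\le\vp(\cdot,h).
\end{equation}

\begin{proposition}\label{key}
For every $V\in\V(U)$,
\begin{equation}\label{first}
K(1_Vf)\le v\le K(1_Vf)+H_Vv .
\end{equation}
If $\eta\in(0,1)$, $A\subset U$ is a Borel set, and $q:=K(1_{U\setminus A}\vp(\cdot,\eta h))<\infty$, then
\begin{equation}\label{second}
v\le q+(1-\eta)h+\eta\hat R_h^A .
\end{equation}
\end{proposition}

\begin{proof}
We have $K(1_{U\setminus V}f_n)\le v$. By Lemma \ref{kernel}(iii), every $w\in\W_U$ with $w\ge v$ on $U\setminus V$ therefore majorizes $K(1_{U\setminus V}f_n)$. By (F2), this means that $K(1_{U\setminus V}f_n)\le H_Vv$. Hence
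\[
K(1_Vf_n)\le Kf_n\le K(1_Vf_n)+H_Vv .
\]
Since $\vp$ is $h$-proper, (\ref{squeeze}) and dominated convergence give (\ref{first}).

Next let $z:=1_{U\setminus A}\,\eta h$, so that $K^\vp z=q$. If $w\in\W_U$ and $w\ge h$ on $A$, then
\[
u_n+K^{\vp_n}u_n=h\le z+(1-\eta)h+\eta w ,
\]
as one checks on $A$ and on $U\setminus A$. So Lemma \ref{compare} yields $Kf_n\le q+(1-\eta)h+\eta w$. Letting $n\to\infty$ and taking the infimum over $w$, we obtain $v-q-(1-\eta)h\le\eta R_h^A$. The left side is finely continuous, so (\ref{second}) follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the equivalences with (2) replaced by
\begin{itemize}
\item[($2'$)] $\Pi v=0$,
\end{itemize}
where $v$ comes from an arbitrary approximation. One exists by Corollary \ref{approx}.

(1)\,$\Rightarrow$\,(3): Let $z\ge0$ solve (\ref{equ}), and put $w:=K^\vp z\le h$. The set
\[
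A:=\{z<\eta h\}=\{w>(1-\eta)h\}
\]
is open, and $K(1_{U\setminus A}\vp(\cdot,\eta h))\le w\le h$. Since $A$ is open, $\hat R_h^A=h$ on $A$, and so $R_h^A=\hat R_h^A\in\W_U$. This function is majorized by $h$ and by $w/(1-\eta)$. By (F2) and Lemma~\ref{kernel}(i), it is a potential.

(3)\,$\Rightarrow$\,(4): Take the same set $A$.

(4)\,$\Rightarrow$\,($2'$): We have $\Pi q=0$ and $\Pi\hat R_h^A=0$. So (\ref{second}) gives $\Pi v\le(1-\eta)h$ for every $\eta\in(0,1)$.

($2'$)\,$\Rightarrow$\,(1): Taking $V=V_n$ in (\ref{first}) and letting $n\to\infty$, we get $v=Kf$. This is (\ref{equ}).

To obtain (2), note that each truncation $(1_{V_n}\vp)\wedge n$ is bounded. It therefore satisfies (4) with $A=\emptyset$, and hence (1). So the truncations form an approximation of $\vp$, and the equivalences hold for it. For this approximation, $h=T^\vp h+v$ on $X$. Applying $H_{V_n}$ and letting $n\to\infty$, we get $h=P^\vp h+\Pi v$. Thus ($2'$) is (2).

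Uniqueness was noted after (\ref{mono}). Finally, suppose that (1) holds and $\vp$ is locally $h$-Kato. By Lemma \ref{kernel}(ii) and (F2), the function $K(1_{V_n}f)+H_{V_n}v$ is continuous on~$V_n$. These functions majorize $v$, by (\ref{first}), and converge to $v$. So $v$ is upper semicontinuous. Since $v\in\W_U$, it is continuous, and so is the solution $u=h-v$.
\end{proof}

\section{Non-trivial solutions below $h$}\label{sec-two}

Proposition \ref{key} also gives the answer to Problem 2 in \cite[Theorem 6.16]{BoH}, and a single value of $\eta$ suffices. Let $\G_h$ be the set of functions $0\le g\le h$ on $X$ that are harmonic on $U$, not identically zero on $U$, and equal to $h$ outside $U$.

\begin{corollary}
Let $\vp$ be $h$-proper, and consider the following statements.
\begin{itemize}
\item[\rm(1)] There are $g\in\G_h$, $\eta\in(0,1)$ and a Borel set $A\subset U$ such that $\hat R_g^A\ne g|_U$ and $K(1_{U\setminus A}\vp(\cdot,\eta g))<\infty$.
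\item[\rm(2)] There is a Borel function $u\ge0$ on $X$ with $u+K^\vp u\in\G_h$.
\end{itemize}
Then $(1)$ implies $(2)$, and $u$ is continuous on $U$ if $\vp$ is locally $h$-Kato. If $1_Uh$ is harmonic on $U$, then $(2)$ implies $(1)$ for $g=u+K^\vp u$ and every $\eta$, with $A$ open.
\end{corollary}

\begin{proof}
(1)\,$\Rightarrow$\,(2): We apply Section \ref{sec-proof} with $g$ in place of $h$, and extend $u$ by $g$ outside~$U$. By (\ref{first}), $v\le Kf+\Pi v$. For the reverse inequality, let
\[
r_m:=v-K(1_{V_m}f)=\lim\nolimits_{n\to\infty}K(1_{U\setminus V_m}f_n).
\]
By Fatou's lemma, $H_Vr_m\le r_m$ for all $V\in\V(U)$. Hence $\Pi v\le r_m$, by Lemma \ref{kernel}(i). Letting $m\to\infty$, we conclude that $v=Kf+\Pi v$, that is,
\[
u+K^\vp u=g-\Pi v=:\tilde g .
\]
The function $\Pi v$ is the harmonic part in the Riesz decomposition of the superharmonic function $v$, and it vanishes outside $U$. By (\ref{second}), $\tilde g\ge\eta(g-\hat R_g^A)$ on $U$. So $\tilde g\in\G_h$. If $\vp$ is locally $h$-Kato, then it is locally $\tilde g$-Kato by Lemma \ref{kernel}(ii), and $u$ is continuous on $U$ by Theorem~\ref{main}.

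(2)\,$\Rightarrow$\,(1): If $1_Uh$ is harmonic on $U$, then so is $1_Ug$, because $g=h$ outside $U$. Being non-zero, $1_Ug$ is not a potential. It therefore differs from the potentials $R_g^A=\hat R_g^A$ provided by Theorem \ref{main}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaH} A.~Baalal and W.~Hansen. Nonlinear perturbation of balayage spaces. \emph{Ann. Acad. Sci. Fenn. Math.} 27 (2002), 163--172.

\bibitem{BB} M.~Ben Chrouda and M.~Ben Fredj. Nonnegative entire bounded solutions to some semilinear equations involving the fractional Laplacian. arXiv:1506.08294.

\bibitem{BH} J.~Bliedtner and W.~Hansen. \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage.} Springer, Berlin, 1986.

\bibitem{BoH} K.~Bogdan and W.~Hansen. Positive harmonically bounded solutions for semi-linear equations. arXiv:2212.13999.

\bibitem{D} C.~Dellacherie. Une version non lin\'eaire du th\'eor\`eme de Hunt. In \emph{Potential Theory (Nagoya, 1990)}. De Gruyter, Berlin, 1992.

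\bibitem{EM} K.~El Mabrouk. Semilinear perturbations of harmonic spaces, Liouville property and a boundary value problem. \emph{Potential Anal.} 19 (2003), 35--50.

\bibitem{GH} A.~Grigor'yan and W.~Hansen. A Liouville property for Schr\"odinger operators. \emph{Math. Ann.} 312 (1998), 659--716.

\bibitem{H} W.~Hansen. Equicontinuity of harmonic functions and compactness of potential kernels. Preprint 19018, SFB 1283, Universit\"at Bielefeld.

\bibitem{HN} W.~Hansen and I.~Netuka. Representation of potentials. \emph{Rev. Roumaine Math. Pures Appl.} 59 (2014), 93--104.

\bibitem{Hunt} G.\,A.~Hunt. Markoff processes and potentials II. \emph{Illinois J. Math.} 1 (1957), 316--369.

\bibitem{K} Y.~Konishi. Semi-linear Poisson's equations. \emph{Proc. Japan Acad.} 49 (1973), 100--105.

\end{thebibliography}
\end{document}
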